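\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{table}{section}

\newcommand{\ICS}{\textsc{Interval-Constrained Scheduling}}
\newcommand{\BP}{\textsc{Bin Packing}}
\newcommand{\problem}[3]{\par\medskip\noindent #1\par
  \noindent\textit{Input:} #2\par
  \noindent\textit{Question:} #3\par\medskip}

\title{A simpler view on scheduling interval-constrained jobs:\\
short proofs for few machines, small looseness, and small slack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

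\begin{abstract}
\noindent
We consider $n$ jobs that must be run without preemption on $m$ identical
machines, each inside its own time window. A window may exceed the processing
time of its job by a factor of at most~$\lambda$, or by at most $\sigma$ time
units. \citet{BNS17} proved three theorems on this problem: hardness on few
machines for every $\lambda>1$, pseudo-polynomial solvability for fixed $m$
and~$\lambda$, and fixed-parameter tractability for $m+\sigma$. We give short
proofs of all three at full strength. The first follows by counting the jobs on
each machine. The other two follow from one bound on the number of overlapping
windows and one exhaustive search that merges equal states. The running time
improves to
$\min\{(\sigma+1)^{O(\lambda m)},2^{O(\sigma m)}\}\cdot n+O(n\log n)$.

\medskip\noindent
\textbf{Keywords}\quad time windows $\cdot$ parallel machines $\cdot$
bin packing $\cdot$ dynamic programming $\cdot$ parameterized complexity
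\end{abstract}

\section{Introduction}

One of the basic questions of scheduling theory is whether a given number of
machines suffices to serve a set of jobs within their time windows.

\problem{\ICS}
{A number $m$ of identical machines and $n$ jobs, where job~$j$ has
\emph{release time} $t_j\in\mathbb N$, \emph{deadline} $d_j\in\mathbb N$, and
\emph{processing time} $p_j\in\mathbb N$.}
{Can every job~$j$ be given a machine and an interval $[s_j,s_j+p_j)$ inside its
\emph{time window} $[t_j,d_j)$ so that intervals on the same machine are
disjoint?}

\noindent
Such an assignment is a \emph{feasible schedule}. Following \citet{CEHWW04}, we
measure in two ways how far the jobs can be shifted.

\paragraph{Looseness}
An instance has \emph{looseness}~$\lambda$ if no job~$j$ has a window longer
than $\lambda p_j$. These are the instances of $\lambda$-\textsc{Loose} \ICS.

\paragraph{Slack}
An instance has \emph{slack}~$\sigma$ if no job~$j$ has a window longer than
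$p_j+\sigma$. These are the instances of $\sigma$-\textsc{Slack} \ICS.

\medskip\noindent
\citet{BNS17} determined the effect of both restrictions when machines are few.
The purpose of this paper is to prove their three theorems more simply.

\paragraph{Related work}
Without restrictions, one machine suffices for strong NP-hardness \citep{GJ79}.
\citet{CEHWW04} proved NP-hardness for each fixed $\lambda>1$ and each fixed
$\sigma\ge2$ when $m$ is part of the input. They also gave a dynamic program with
running time $O(n(\sigma+1)^h h\log h)$, where the \emph{height}~$h$ is the
largest number of windows with a common point.

The closest work is that of \citet{BNS17}. Their hardness proof reduces from \BP,
and their algorithms rest on the insight that yes-instances have small height.
Later dynamic programs use the height, also called width or pathwidth, for
problems with setup times and rejection \citep{WBH21} or precedence constraints
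\citep{TCHJM23,HM24}. See \citet{DNSKH26} for a recent overview. We know of no
simpler proofs of the three theorems than the original ones, which are therefore
our point of comparison.

\paragraph{Our contributions}
Theorems~\ref{thm:hard}, \ref{thm:loose}, and~\ref{thm:slack} contain the
theorems with the same numbers in \citet{BNS17}. Table~\ref{tab:overview}
compares the proofs. The only result that our proofs import is the hardness of
\BP, on which the original reduction also relies.

In Section~\ref{sec:hard}, we keep the batches of jobs of the original reduction
but define all deadlines by one formula. To recover a packing, we then need not
examine how a schedule proceeds in time. It is enough to use the standard fact
that adding a large constant to all numbers in a partition problem forces parts
of equal cardinality.

In Section~\ref{sec:loose}, we keep the plan of bounding the height by geometric
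growth. We apply it to the time that a job still has to wait, which yields the
bounds for looseness and slack together. Our algorithm, like the dynamic programs
above, remembers only the jobs whose windows contain the current time. However,
it makes just one yes-or-no decision for each possible start of each job. Its
successful runs are precisely the feasible choices of start times, so there is no
recurrence to verify. In Section~\ref{sec:slack}, the same algorithm gives the
result for bounded slack.

\begin{table}[t]
\centering\small
\caption{The proofs of \citet{BNS17} and their replacements.}
\label{tab:overview}
\medskip
\begin{tabular}{p{2.5cm}p{6.7cm}p{5.1cm}}
\toprule
Result & Original proof & This paper\\
\midrule
Hardness\newline(Theorem~\ref{thm:hard})
& Each batch is shown to use all machines; completion times are then bounded by
induction.
& Each machine gets exactly $n$ jobs.\\
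\addlinespace
Looseness\newline(Theorem~\ref{thm:loose})
& A height bound by induction over time, then a recurrence with three rules,
verified by two further inductions.
& A direct height bound, then exhaustive search with equal states merged.\\
\addlinespace
Slack\newline(Theorem~\ref{thm:slack})
& A second height bound, then a second algorithm, taken from \citet{CEHWW04}.
& The same bound and the same algorithm.\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

\paragraph{Basic notation}
We let $\mathbb N=\{0,1,\dots\}$ and take logarithms to base~$2$. All start times
are integers, since rounding them down preserves feasibility. Job~$j$ \emph{runs
at time}~$t$ if $s_j\le t<s_j+p_j$. We write
\[
S_t:=\{j\mid t_j\le t<d_j\},\qquad h:=\max_t|S_t|,\qquad
\ell:=\max_j(d_j-t_j).
\]
Sorting the endpoints of the windows yields the height~$h$ in $O(n\log n)$ time.
As usual, arithmetic operations take unit time.

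\paragraph{Parameterized complexity}
A problem with parameter~$k$ is \emph{fixed-parameter tractable} if each
instance~$I$ can be solved in $f(k)\cdot|I|^{O(1)}$ time for a computable~$f$.
W[1]-hardness is evidence against this, and it is transferred by polynomial-time
reductions that preserve the parameter. Hardness is \emph{strong} if it holds for
polynomially bounded numbers, whereas \emph{weak} hardness allows arbitrary
binary numbers.

\paragraph{Trivial cases}
In Sections~\ref{sec:loose} and~\ref{sec:slack}, we assume $n,m\ge1$ and
$1\le p_j\le d_j-t_j$, so that $\lambda\ge1$. Indeed, a job that does not fit
into its window means ``no'', and other jobs of length zero can be dropped. We
take $\sigma:=\max_j(d_j-t_j-p_j)$, the least slack of the instance. Thus
$\sigma+1\le\ell$. If $\sigma=0$, then all start times are fixed, and assigning
machines greedily from left to right succeeds if and only if $h\le m$. This case
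takes $O(n\log n)$ time, so we also assume $\sigma\ge1$.

\section{A short hardness proof}\label{sec:hard}

We begin with the lower bound, which covers every constant $\lambda>1$.

\begin{theorem}\label{thm:hard}
Fix an integer $c\ge1$ and a function $\lambda\colon\mathbb N\to\mathbb R$ with
$\lambda(n)\ge1+n^{-c}$ for all $n\ge2$. On instances with $n$ jobs and
looseness~$\lambda(n)$, \ICS{} is
\begin{enumerate}
\item[(i)] weakly NP-hard on two machines, and
\item[(ii)] strongly W[1]-hard with the number~$m$ of machines as parameter.
\end{enumerate}
\end{theorem}

\noindent
We reduce from the following problem.

\problem{\BP}
{Items of sizes $a_1,\dots,a_n\in\mathbb N$, where $n\ge2$, and $m$ bins of
capacity $V\in\mathbb N$, where $1\le m\le n$.}
{Can the items be distributed over the bins so that each bin receives total size
at most~$V$?}

\noindent
\BP{} is NP-hard for $m=2$, where it contains \textsc{Partition} \citep{GJ79}. It
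is W[1]-hard for parameter~$m$ even if $V,a_1,\dots,a_n$ are bounded by a
polynomial in~$n$ \citep{JKMS13}.\footnote{The result is stated there for unary
input. Appending items of size zero gives the form used here.}

The idea is to give each machine enough time for $n$ jobs of a large length~$B$,
plus $V$ spare time units. The spare time plays the role of a bin.

\begin{construction}\label{con:red}
Use $m$ machines and let $B:=(mn)^c(V+1)$. For each item~$i$, create a
\emph{batch} of $m$ jobs with the common time window
\[
[(i-1)B,\ iB+V).
\]
One of them, the \emph{item job}, has processing time $B+a_i$. The others have
processing time~$B$.
\end{construction}

\begin{lemma}\label{lem:red}
The items can be packed if and only if the jobs of Construction~\ref{con:red}
have a feasible schedule.
\end{lemma}

\begin{proof}
Identify bins with machines.

($\Rightarrow$) Give each machine one job of every batch, sending each item job
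to the bin of its item. Let each machine process its jobs in the order of the
batches, from time~$0$ and without pause. Its $i$-th job then starts no earlier
than $(i-1)B$ and ends no later than $iB+V$.

($\Leftarrow$) All windows lie in $[0,nB+V)$, and $V<B$. As every job has length
at least~$B$, no machine gets more than $n$ jobs. There are $mn$ jobs, so every
machine gets exactly~$n$. Its load is therefore $nB$ plus the total size of the
items whose item jobs it gets. This total is at most~$V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Construction~\ref{con:red} creates $mn\ge2$ jobs, each with
\[
\frac{d_j-t_j}{p_j}\le\frac{B+V}{B}\le1+(mn)^{-c}\le\lambda(mn).
\]
It takes polynomial time, preserves~$m$, and turns polynomially bounded numbers
into polynomially bounded numbers. By Lemma~\ref{lem:red}, both hardness results
for \BP{} carry over.
\end{proof}

\begin{remark}
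Only windows of equal or consecutive batches intersect, so $h\le2m$. Also,
release times and deadlines are ordered alike. Hence we recover the two additions
of \citet{BNS17}: W[1]-hardness for parameter~$h$, and hardness for agreeable
deadlines.
\end{remark}

\section{A sweep algorithm for bounded looseness}\label{sec:loose}

We turn to upper bounds. \citet{BNS17} proved the second running time in the
following theorem.

\begin{theorem}\label{thm:loose}
$\lambda$-\textsc{Loose} \ICS{} can be decided in
$(\sigma+1)^{O(\lambda m)}\cdot n+O(n\log n)$ time, and hence in
$\ell^{O(\lambda m)}\cdot n+O(n\log n)$ time.
\end{theorem}

\noindent
We first bound the height. The point is that only a long job can wait for a long
time, and it then makes the next job on its machine wait much longer.

\begin{lemma}\label{lem:height}
Every yes-instance has height $h\le(2k+1)m$, where
$k:=\min\{\sigma,\ 1+\lambda\log\sigma\}$.
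\end{lemma}

\begin{proof}
Fix a feasible schedule and a time~$t$, and consider the jobs of $S_t$ on one
machine. At most one of them runs at time~$t$. Suppose that $q\ge1$ of them start
later, at times $t+\delta_1<\dots<t+\delta_q$, where $\delta_1\ge1$.

If the $i$-th of these jobs has processing time~$p$, then its window contains
$[t,t+\delta_i+p)$. Thus $\delta_i\le\sigma$ and $\delta_i\le\lambda p$. The
first inequality gives $q\le\sigma$. For $i<q$, the second gives
\[
\delta_{i+1}\ge\delta_i+p\ge(1+1/\lambda)\,\delta_i\ge2^{1/\lambda}\delta_i,
\]
since $(1+1/\lambda)^\lambda\ge2$ by Bernoulli's inequality. Hence
$2^{(q-1)/\lambda}\le\delta_q\le\sigma$, and altogether $q\le k$.

Reflecting time about $t+1/2$ shows that, likewise, at most $k$ of the jobs end
by time~$t$. So each machine holds at most $2k+1$ jobs of~$S_t$.
\end{proof}

\noindent
The algorithm offers each job each of its possible start times, in chronological
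order, and follows up both answers.

\begin{algorithm}\label{alg:sweep}
An \emph{offer} is a pair $(s,j)$ of an integer and a job with
$t_j\le s\le d_j-p_j$. A \emph{state} labels each job as \emph{waiting},
\emph{finished}, or \emph{running since}~$s'$ for some time~$s'$. Initially, the
set~$X$ contains only the state in which all jobs are waiting.

Go through the offers $(s,j)$ by nondecreasing~$s$, breaking ties arbitrarily.
For each offer, replace $X$ by the set of all states that can be obtained from a
state in~$X$ by the following two steps.
\begin{enumerate}
\item Relabel as finished each job~$i$ that is running since a time~$s'$ with
$s'+p_i\le s$.
\item Make one permitted decision:
  \begin{itemize}
  \item \emph{Accept}, and label $j$ as running since~$s$. This is permitted if
  $j$ is waiting and fewer than $m$ jobs are running.
  \item \emph{Decline}, and change nothing. This is permitted unless $j$ is
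  waiting and this is its last offer.
  \end{itemize}
\end{enumerate}
After the last offer, answer ``yes'' if $X\ne\emptyset$ and ``no'' otherwise.
\end{algorithm}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:sweep} answers ``yes'' if and only if a feasible schedule
exists.
\end{lemma}

\begin{proof}
The answer is ``yes'' exactly if there is a sequence of permitted decisions, one
for each offer.

($\Rightarrow$) Such a sequence accepts exactly one offer of each job. Assign
machines in the order of acceptance. When $(s,j)$ is accepted, fewer than $m$ of
the earlier jobs end after~$s$. So some machine is free from time~$s$ on and can
take~$j$.

($\Leftarrow$) Given a feasible schedule, accept precisely the offers $(s_j,j)$.
Then no waiting job declines its last offer. When $(s_j,j)$ is accepted, $j$ is
waiting, and the running jobs occupy distinct machines other than that of~$j$.
So all decisions are permitted.
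\end{proof}

\noindent
The search is fast because $X$ is a set and there are few different states.

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:sweep} takes $O((\sigma+1)hN\cdot n+n\log n)$ time, where
\[
N:=\min\{3^h(\sigma+1)^m,\ (\sigma+1)^h\}.
\]
\end{lemma}

\begin{proof}
Consider $X$ after an offer at time~$s$. In every state, the jobs~$i$ with
$t_i>s$ are waiting. Those with $d_i\le s$ have had all their offers, have
accepted one, and are finished. Hence states differ only on~$S_s$.

A state is thus given by one of three kinds of label for each job in~$S_s$,
together with one of at most $\sigma+1$ start times for each of at most $m$
running jobs. So $|X|\le3^h(\sigma+1)^m$. Moreover, the label of a job is
determined by which of its past offers it accepted, if any, and ``none'' is
possible only if one of its offers is still to come. This leaves at most
$\sigma+1$ labels per job, so $|X|\le(\sigma+1)^h$.

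There are at most $(\sigma+1)n$ offers. After sorting the jobs by release time,
we can generate the offers and maintain $S_s$ in $O(h)$ time per offer: the next
time after~$s$ is $s+1$ if a job of $S_s$ has an offer then, and the next release
time otherwise. We store a state as the string of its labels on~$S_s$, with start
times relative to release times. These strings have length at most~$h$ over
$\sigma+3$ symbols. Each offer produces at most $2N$ strings in $O(hN)$ time, and
radix sort removes the duplicates in $O(h(N+\sigma))=O(hN)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loose}]
Compute $h$ and answer ``no'' if it exceeds the bound of Lemma~\ref{lem:height}.
Otherwise, $h\le(3+2\lambda\log\sigma)m\le5\lambda m\log(\sigma+1)$, and we run
Algorithm~\ref{alg:sweep}. The theorem follows from Lemmas~\ref{lem:correct}
and~\ref{lem:time}, since $\sigma+1\le\ell$ and
\[
(\sigma+1)hN\le8^h(\sigma+1)^{m+1}\le(\sigma+1)^{17\lambda m}.\qedhere
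\]
\end{proof}

\section{The same algorithm for bounded slack}\label{sec:slack}

For bounded slack, it remains to use the other half of Lemma~\ref{lem:height}.
\citet{BNS17} proved the first running time below with an additional factor
$\log(\sigma m)$ in its first term.

\begin{theorem}\label{thm:slack}
$\sigma$-\textsc{Slack} \ICS{} can be decided in
\[
O\bigl((\sigma+1)^{(2\sigma+1)m}\cdot\sigma m\cdot n+n\log n\bigr)
\]
time, and also in $2^{O(\sigma m)}\cdot n+O(n\log n)$ time.
\end{theorem}

\begin{proof}
Let $H:=(2\sigma+1)m$. If $h>H$, answer ``no'' by Lemma~\ref{lem:height}.
Otherwise, run Algorithm~\ref{alg:sweep}. Lemma~\ref{lem:time} gives the second
running time, because
\[
(\sigma+1)N\le3^H(\sigma+1)^{m+1}=2^{O(\sigma m)}.
\]
For the first, it suffices to show $(\sigma+1)N\le8(\sigma+1)^H$. If
$\sigma\le7$, this follows from $N\le(\sigma+1)^H$. If $\sigma\ge8$, it follows
from the displayed inequality, since $3^H\le(\sigma+1)^{H/2}$ and $m+1\le H/2$.
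\end{proof}

\section{Conclusion}

The three theorems need only one reduction, one height bound, and one sweep. The
resulting exponent in Theorem~\ref{thm:loose} has the right order in~$m$.
\citet{BDW26} showed that, under the Exponential Time Hypothesis, \BP{} has no
$2^{o(n)}V^{o(m)}$-time algorithm. Construction~\ref{con:red} has slack at
most~$V$, so the same hypothesis excludes $(\sigma+1)^{o(m)}n^{O(1)}$ time for
every fixed $\lambda>1$. We do not know whether the linear dependence of the
exponent on~$\lambda$ is necessary.

Finally, \citet{BNS17} asked about the parameter $\lambda+\sigma$ without~$m$.
For positive integer processing times, slack~$\sigma$ implies
looseness~$\sigma+1$. The NP-hardness for $\sigma=2$ \citep{CEHWW04} therefore
holds with $\lambda=3$, and this parameter does not give fixed-parameter
tractability unless $\mathrm P=\mathrm{NP}$.

\end{document}
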